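\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hp}{\hat p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Critical functions for bootstrap processes]{A characterisation of the critical phenomenon for bootstrap processes in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In bootstrap percolation with threshold $r\ge2$, a vertex becomes infected once $r$ of its neighbours are. We ask when this process on a sparse Chung--Lu random graph has a critical density $o(1)$ of initially infected vertices, above which a linear outbreak occurs. Fountoulakis, Kang, Koch and Makai showed that it does if the size-biased weights have tail at least $C/s$, for a large constant $C$, and the $r$ largest weights are comparable, and that it does not if the tail is at most $c/s$ with $c<1/30$.

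We give a necessary and sufficient condition, for arbitrary weight sequences, for a function to be a critical density that persists when the weights are multiplied by a constant close to $1$. As a consequence, we close the gap between $c$ and $C$: the borderline is $r-1$, provided the $r-2$ largest weights are truncated. Without the truncation, no constant suffices when $r\ge3$. Finally, when the largest weights are comparable and the size-biased weights are tight, we determine when the transition is sharp, and for a large class of sequences we find the limiting probability of an outbreak in the critical window.
\medskip

\noindent\texttt{keywords}: bootstrap percolation, inhomogeneous random graphs, critical phenomena.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $r\ge2$, a graph, and a set $\A_0$ of \emph{initially infected} vertices. In each step of \emph{bootstrap percolation} with \emph{infection threshold} $r$, all vertices with at least $r$ infected neighbours become infected, and no vertex ever recovers. We write $\A_F$ for the set of vertices that are infected at the end.

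The process goes back to Chalupa, Leath and Reich~\cite{CLR}. On finite grids, a small density of initially infected vertices can infect everything, as shown by Aizenman and Lebowitz~\cite{AL}; Holroyd~\cite{Hol} located the transition precisely in two dimensions. Janson, \L uczak, Turova and Vallier~\cite{JLTV} found a sharp transition of this kind in binomial random graphs of growing average degree. They also showed that at bounded average degree an initial density $o(1)$ infects only $o(n)$ vertices.

Inhomogeneity can restore the transition. For the Chung--Lu random graph~\cite{CL} with power law weights of exponent in $(2,3)$, this was proved by Amini and Fountoulakis~\cite{AF}. The closest work to ours is that of Fountoulakis, Kang, Koch and Makai~\cite{FKKM}, who treated general weight sequences. They proved that a critical density exists if the size-biased weight distribution has tail at least $C/s$ and the $r$ largest weights are comparable, and that none exists if the tail is at most $c/s$. Their constants satisfy $c<1/30$ and $C\ge512r$. They asked whether one can take $c=C$. They also suggested that at the critical order of magnitude the probability of an outbreak is bounded away from $0$ and $1$, and asked for its limit.

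For a constant initial density and a convergent weight distribution, the final size is described by a fixed point equation. This is due to Amini, Fountoulakis and Panagiotou~\cite{AFP} and, for directed graphs, to Detering, Meyer-Brandis and Panagiotou~\cite{DMP}. The latter paper and its sequel with Ritter~\cite{DMPR} give criteria for resilience to small constant densities, and the value $r-1$ found below can be read off from these criteria. However, the limiting distribution determines neither the location of a critical density nor, as we shall see, its existence. Sublinear initial sets have also been studied in the configuration model by Garetto, Leonardi and Torrisi~\cite{GLT}. Recently, Rodionov~\cite{Rod1,Rod2} analysed critical windows for nearly regular graphs of growing degree with random infection thresholds.

In this paper we associate an explicit function $g$ with an arbitrary weight sequence. We show that a critical density which is stable under small changes of the edge density exists precisely when the last crossing of $g$ with the diagonal near $0$ is a clean one, and that it is located at this crossing. We then use this to address the two questions of~\cite{FKKM}.

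\section{Model and notation}

\subsection{Inhomogeneous random graphs}
Let $V=\{1,\dots,n\}$, and let $\bw=\bw(n)$ be a sequence of weights $1\le w_1\le\dots\le w_n$ whose sum $W$ satisfies $W=O(n)$. In the \emph{Chung--Lu random graph} $CL(\bw)$, the pairs $\{u,v\}$ are edges independently with probabilities $\min\{w_uw_v/W,1\}$. For a constant $\beta>0$, the graph $CL(\beta\bw)$ thus has edge probabilities $\min\{\beta w_uw_v/W,1\}$.

The \emph{mass} of a vertex is $a_v:=w_v/W$, and $a(S):=\sum_{v\in S}a_v$. We put $V_{\ge s}:=\{v:w_v\ge s\}$. The \emph{size-biased weight} $Z$ is the random variable with $\PP[Z\ge s]=a(V_{\ge s})$. Asymptotics refer to $n\to\infty$ with $r$ fixed, inequalities in hypotheses are required only for large $n$, and \emph{whp} means with probability tending to $1$.

\subsection{Bootstrap processes}
Each vertex belongs to $\A_0$ independently with probability $p=p(n)$. As in~\cite{FKKM}, a positive function $p_c=o(1)$ is a \emph{critical function} if
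\begin{enumerate}
\item whp $|\A_F|=o(n)$ whenever $p\ll p_c$;
\item whp $|\A_F|=\Theta(n)$ whenever $p\gg p_c$.
\end{enumerate}
The first statement means that $|\A_F|/n\to0$ in probability. We call $p_c$ \emph{stable} if it is a critical function for $CL(\beta\bw)$ for every fixed $\beta$ in some neighbourhood of $1$.

If $w_{n-r+1}=\Theta(n)$, then $1/n$ is trivially a stable critical function. Indeed, for $p\ll1/n$ whp $\A_0$ is empty. For $p\gg1/n$ whp the $r$ heaviest vertices become infected, and a positive fraction of all vertices are adjacent to all of them. We therefore assume throughout that
\begin{equation}\label{standing}
w_{n-r+1}=o(n).
\end{equation}

\subsection{Some more notation}
Let $\psi_k(x):=\PP[\mathrm{Po}(x)\ge k]$. For $t>0$ and $S\subseteq V$, let $B(t,S)$ be a sum of independent Bernoulli variables with means $\min\{ta_u,1\}$, $u\in S$. For $x\ge0$ put
\[
\pi(t;S,x):=\PP[B(t,S)+\mathrm{Po}(tx)\ge r],\qquad \pi(t;S):=\pi(t;S,0),
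\]
where the two summands are independent. This is the probability that a vertex of weight $t$ is infected by $S$ together with a further mass $x$ spread over many light vertices.

The \emph{size of $S$ at scale $b>0$} is $|S|_b:=\sum_{v\in S}\min\{a_v/b,1\}$. As $b$ grows, $|S|_b$ is non-increasing and $b|S|_b$ is non-decreasing. Finally, $a'(S)$ denotes the mass left in $S$ after its $r-1$ heaviest vertices are deleted.

\section{Main results and proof outline}

\subsection{Main results}
Define
\[
x_*:=\min\Big\{\sqrt{2/W},\ \frac{2}{w_{n-r+1}}\Big\},\qquad H:=\{v:a_v\ge x_*\}.
\]
The set of \emph{hubs} at level $x$ is $H_x:=\{v:w_vx\ge2\}$ if $x<x_*$, and $H_x:=H$ if $x\ge x_*$. The \emph{response function} of $\bw$ is
\begin{equation}\label{defg}
g(x):=\sum_{v\notin H_x}\min\{a_v,x\}\,\pi(w_v;H_x,x).
\end{equation}

\begin{theorem}\label{main}
Let $\bw$ be any weight sequence satisfying~\eqref{standing}. A positive function $p_c=o(1)$ is a stable critical function if and only if there are constants $\eps,\eta,K>0$ such that
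\begin{enumerate}
\item[(A)] $g(x)\ge(1+\eps)x$ for all $x\in[Kp_c,\eta]$;
\item[(B)] $g(x)\le(1-\eps)x$ for some $x\in[p_c/K,Kp_c]$.
\end{enumerate}
\end{theorem}

Propositions~\ref{super} and~\ref{sub} below give the corresponding one-sided bounds, which apply whether or not a critical function exists. The next two theorems show that the two constants of~\cite{FKKM} meet at $r-1$.

\begin{theorem}\label{threshold}
Let $M:=w_{n-r+2}$ satisfy $M\to\infty$ and $M=o(n)$. Suppose that there are constants $C>r-1$, $C_1>0$ and $0<\vartheta\le1$ such that
\begin{equation}\label{tail}
\frac1W\sum_{v\in V_{\ge s}}\min\{w_v,M\}\ge\frac Cs\qquad\text{for all }C_1\le s\le\vartheta M.
\end{equation}
Then a stable critical function exists. If moreover $w_n=O(M)$, then one such function is the unique solution $\hp$ of
\begin{equation}\label{phat}
\sum_{v\in V}\min\{a_v/\hp,1\}\,(w_v\hp)^r=1 .
\end{equation}
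\end{theorem}

\begin{theorem}\label{nothreshold}
Suppose that $\limsup_n\PP[Z\ge s]\le c/s$ for every fixed $s\ge c_1$, where either $c<r-1$ or $c=c_1=r-1$. Then whp $|\A_F|=o(n)$ for every $p=o(1)$, and so there is no critical function.
\end{theorem}

The main theorem of~\cite{FKKM} assumes that $\PP[Z\ge s]\ge C/s$ for $C_1\le s\le w_n$, that $w_{n-r+1}\ge\alpha w_n$, and that $C\ge64r\min\{\alpha,1/2\}^{-3}$. By Theorem~\ref{threshold}, $C>(r-1)/\alpha$ is enough. If $r=2$, then the left-hand side of~\eqref{tail} is $\PP[Z\ge s]$, so $C>1$ suffices and $\alpha$ is not needed. If $w_n=O(\sqrt W)$, then the truncation costs only $O(1/M)$, which is absorbed by decreasing $\vartheta$; so $C>r-1$ suffices, again without $\alpha$. For instance, the weights $w_v=d\sqrt{n/(n+1-v)}$ with $d\ge1$ have $\PP[Z\ge s]=\min\{1,d/s\}+O(n^{-1/2})$. They therefore admit a critical function if and only if $d>r-1$.

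In general the truncation in~\eqref{tail} cannot be omitted, whatever the value of $C$.

\begin{theorem}\label{example}
For every $r\ge2$ there is a weight sequence which has no critical function, although whp $|\A_F|=\Theta(n)$ for some $p=o(1)$. For $r\ge3$ it can be chosen so that $\PP[Z\ge s]\ge1/(3\sqrt s)$ for all $1\le s\le w_n$.
\end{theorem}

We turn to the critical window. Put $z_v:=w_v\hp$ and $c_v:=a_v/\hp$. By~\eqref{phat},
\[
\mu_n:=\sum_{v\in V}\min\{c_v,1\}\,z_v^r\,\delta_{c_v}
\]
is a probability measure on the compact space $[0,\infty]$, so it converges along a subsequence. Given a limit $\mu$, let $(s_i,\xi_i)$ be the points of a Poisson process on $[0,\infty)\times(0,\infty]$ with intensity $ds\,\mu(d\xi)/\min\{\xi,1\}$. For $\theta>0$ let $E_\theta(s)$ be the coefficient of $z^r$ in
\[
e^{(\theta+\mu(\{0\})s)z}\prod_{i:\,s_i\le s}(1+\xi_iz),
\]
with $E_\theta(s)=\infty$ if one of these $\xi_i$ is infinite. Define
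\[
\Xi:=\inf\{\theta>0:E_\theta(s)>s\text{ for all }s\ge0\}.
\]

\begin{theorem}\label{window}
Assume the hypotheses of Theorem~\ref{threshold}. Suppose also that $w_n=O(M)$, that $Z$ is tight, and that $\mu_n\to\mu$ weakly. Call the event $|\A_F|\ge\gamma n$ an outbreak, where $\gamma>0$ is a sufficiently small constant.
\begin{enumerate}
\item[(i)] If $\mu=\delta_0$, then the transition is sharp. Let $p^*:=\sup_{0<x\le\eta}(x-g(x))$ with $\eta$ as in \textup{(A)}, and fix $\eps>0$. Then whp $|\A_F|=o(n)$ if $p\le(1-\eps)p^*$, and whp there is an outbreak if $p\ge(1+\eps)p^*$.
\item[(ii)] If $\mu\ne\delta_0$, then the probability of an outbreak at $p=\theta\hp$ is bounded away from $0$ for every fixed $\theta>0$. For small $\theta$ it is also bounded away from $1$.
\item[(iii)] If $w_n\hp\to0$, then the probability of an outbreak at $p=\theta\hp$ tends to $\PP[\Xi<\theta]$ for every $\theta>0$ with $\PP[\Xi=\theta]=0$.
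\end{enumerate}
\end{theorem}

Thus the behaviour suggested in~\cite{FKKM} occurs exactly when $\mu\ne\delta_0$. For $\mu=\delta_0$ we have $\Xi=(1-1/r)((r-1)!)^{1/(r-1)}$, the constant of~\cite{JLTV}. For $\mu=\delta_\infty$ the limit in (iii) is $1-e^{-\theta^r/r!}$. Since $z_nc_n=w_n^2/W$, parts (i) and (iii) between them cover, along subsequences, the whole range $w_n=o(\sqrt W)$.

\subsection{Proof outline}
We first replace the random graph by one independent uniform variable per vertex (Lemma~\ref{sellke}). The final set then becomes the least fixed point of a monotone map, and it can be compared with sets whose elements are chosen independently.

In the supercritical regime we follow the two phases of~\cite{FKKM}, but lose no constant factors. In Section~\ref{nuclei} we show that the infection forms a \emph{nucleus}, by which we mean a set of large size at scale $x_*$. In Section~\ref{outbreak} we show that a nucleus infects all of $H$, after which a law of large numbers carries the process to linear size. In Section~\ref{subcritical} we show that one point at which $g$ lies below the diagonal stops the process. Section~\ref{proofs} contains the proofs of Theorems~\ref{main}--\ref{example}; the constant $r-1$ enters through Lemma~\ref{est}(e). The window is treated in Section~\ref{secwindow}.

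\section{Fundamental properties \& tools}

\subsection{The hubs}
We always have $V_{\ge\sqrt{2W}}\subseteq H$. If $w_{n-r+1}<\sqrt{2W}$, then $x_*=\sqrt{2/W}$, $H=V_{\ge\sqrt{2W}}$ and $|H|<r$. Otherwise $x_*=2/w_{n-r+1}$ and $|H|\ge r$. In both cases
\begin{equation}\label{hubs}
x_*^2W\le2,\qquad x_*W\to\infty,\qquad |H|\le1/x_*=o(n).
\end{equation}
At most $r-1$ vertices satisfy $w_vx_*>2$, and they all lie in $H$. Hence $H_x$ increases with $x$, and $|H_x|\le r-1$ for $x<x_*$.

\begin{claim}\label{gap}
If $0<x\ll x'\le x_*$, then there are $\Lambda\to\infty$ and $b\in[x,x'/\Lambda]$ such that $w_vb\le2/\Lambda$ for all $v\notin H_b$.
\end{claim}
\begin{proof}
Let $\Lambda=(x'/x)^{1/r}$. One of the $r$ intervals $(\Lambda^ix,\Lambda^{i+1}x)$, $0\le i<r$, contains none of the numbers $2/w_v$. Let $b$ be its left endpoint.
\end{proof}

\subsection{Infection probabilities}
The following estimates hold for arbitrary non-negative masses. Part (e) is a form of the identity behind the priority sampling estimator of Duffield, Lund and Thorup~\cite{DLT}.

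\begin{lemma}\label{est}
Let $S$ and $D$ be disjoint sets, $t>0$ and $x,y\ge0$.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $r$, such that the following holds whenever $0<b\le\delta x$. If $b|D|_b\ge x$, then $\pi(t;S\cup D,y)\ge(1-\eps)\pi(t;S,x+y)$. If $a(D)\le x$ and $a_u\le b$ for all $u\in D$, then $\pi(t;S\cup D,y)\le(1+\eps)\pi(t;S,x+y)$.
\item[(b)] If $|S|\le r-j$ with $j\ge1$, then $\pi(t;S,x)\le tx$, and for $y\ge a(D)+x>0$,
\[
\pi(t;S\cup D,x)\le e^{ty}\Big(\frac{a(D)+x}{y}\Big)^j\pi(t;S,y).
\]
\item[(c)] If $a'(S)>0$, then $\pi(t;S,y)\le e^{ry/a'(S)}\pi(t;S)$.
\item[(d)] If $0<\beta\le1$, then $\beta^r\pi(t;S,x)\le\pi(\beta t;S,x)\le\pi(t;S,\beta x)$.
\item[(e)] If $s>0$ and $sa_u\le1$ for all $u\in S$, then
\[
(r-1)\int_0^s\pi(t;S,x)\frac{dt}{t^2}\ge a(S)+x-\frac{r-1}{s}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By lowering masses or adding new ones, we may assume that $a(D)=x$ and that all masses in $D$ are at most $\delta x$. Condition on the other summands. It suffices to show that $\PP[B(t,D)\ge k]/\psi_k(tx)\to1$ for $1\le k\le r$, along any sequence with $\delta\to0$ and $tx\to\lambda\in[0,\infty]$. For $0<\lambda<\infty$ this is the Poisson limit theorem. For $\lambda=\infty$ both probabilities tend to $1$, and for $\lambda=0$ both are $(1+o(1))(tx)^k/k!$.

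(b) The variable $B(t,D)+\mathrm{Po}(tx)$ is at least $k$ with probability at most $t^k(a(D)+x)^k/k!$, while $(ty)^k/k!\le e^{ty}\psi_k(ty)$. After conditioning on $B(t,S)$, only values $k\ge j$ occur. The bound $tx$ is Markov's inequality.

(c) We may assume that $ta_u<1$ for all but the $r-1$ heaviest $u\in S$, as otherwise $\pi(t;S)=1$. Write $B=B(t,S)$. Adding one success to a configuration with $k-1$ successes shows that $k\,\PP[B=k]\ge ta'(S)\,\PP[B=k-1]$ for $1\le k\le r$. Hence
\[
\pi(t;S,y)\le\PP[B\ge r]+\sum_{j=1}^r\PP[B=r-j]\frac{(ty)^j}{j!}\le\PP[B\ge r]\sum_{j=0}^r\frac{(ry/a'(S))^j}{j!}.
\]

(d) For the first inequality, keep each success with probability $\beta$. The second is monotonicity in the Bernoulli means.

(e) Let $N=B(s,S)+\mathrm{Po}(sx)$. For $t\le s$, the variable $B(t,S)+\mathrm{Po}(tx)$ has the law of $\mathrm{Bin}(N,t/s)$. The reciprocal of the $r$-th smallest of $k\ge r$ independent uniform variables on $(0,1)$ has mean $k/(r-1)$. Therefore
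\[
(r-1)\int_0^1\PP[\mathrm{Bin}(k,u)\ge r]\frac{du}{u^2}=\max\{k-r+1,0\}\qquad\text{for all }k\ge0 .
\]
So the left-hand side in (e) is at least $(\EE N-r+1)/s$.
\end{proof}

\subsection{Tools}
Until the end of Section~\ref{subcritical} we fix $\beta\in[1/2,2]$ and work in $CL(\beta\bw)$. We write $\pi_v(S,x):=\pi(\beta w_v;S,x)$ and $\pi_v(S):=\pi_v(S,0)$. Let $g_\beta$ be given by~\eqref{defg} with $\pi_v(H_x,x)$ in place of $\pi(w_v;H_x,x)$; the sets $H_x$ are unchanged.

Let $U_v$, $v\in V$, be uniform variables on $(0,1)$, independent of each other and of $\A_0$. A set $A\subseteq V$ is \emph{closed} if $U_v>\pi_v(A)$ for all $v\notin A$. The next lemma is a version of Sellke's construction~\cite{Sel}, and an instance of the equivalence between cascade and threshold models due to Kempe, Kleinberg and Tardos~\cite{KKT}.

\begin{lemma}\label{sellke}
The set $\A_F$ has the law of the smallest closed set containing $\A_0$.
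\end{lemma}
\begin{proof}
Start from $\A_0$, and in each step add to the current set $S$ all $v\notin S$ with $U_v\le\pi_v(S)$. Since $\pi_v$ is monotone, this process ends in the smallest closed set containing $\A_0$.

Condition either this process or the bootstrap process on a history $S_0\subseteq\dots\subseteq S_i$, and put $S_{-1}=\emptyset$. All that is known about $v\notin S_i$ is that $U_v>\pi_v(S_{i-1})$, respectively that $v$ has fewer than $r$ neighbours in $S_{i-1}$. So in both processes the vertices $v\notin S_i$ are added in the next step independently, with probabilities $(\pi_v(S_i)-\pi_v(S_{i-1}))/(1-\pi_v(S_{i-1}))$.
\end{proof}

From now on we identify $\A_F$ with this closed set. We repeatedly use that a closed set $A$ contains every vertex with $U_v\le\pi_v(A)$.

Let $X$ be a linear combination of independent indicator variables with coefficients in $[0,b]$. Then $\operatorname{Var}X\le b\,\EE X$, and the Chernoff bound (see~\cite{McD}) gives $\PP[X\le(1-\delta)\EE X]\le\exp(-\delta^2\EE X/(2b))$. We also use Harris's inequality~\cite{Har}: two increasing events in a product space are positively correlated. To prove that a statement holds whp, we pass to subsequences freely.

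\section{Nuclei}\label{nuclei}
We begin with the basic growth step.

\begin{lemma}\label{growth}
Fix $0<\eps\le1$. Let $J\subseteq V$, $b\ll y$ and $y'$ be deterministic, and suppose that
\[
\sum_{v\notin J}\min\{a_v,b\}\,\pi_v(J,x)\ge(1+\eps)x\qquad\text{for all }x\in[y,y'].
\]
Then whp every closed set $A\supseteq J$ with $b|A\setminus J|_b\ge y$ satisfies $b|A\setminus J|_b\ge y'$.
\end{lemma}
\begin{proof}
Let $y_k=(1+\eps/4)^ky$. For $y_k\le y'$ put
\[
S_k=\{v\notin J:U_v\le(1-\eps/4)\pi_v(J,y_k)\}.
\]
The mean of $b|S_k|_b$ is at least $(1+\eps/2)y_k$. By the Chernoff bound, $b|S_k|_b\ge y_{k+1}$ for all these $k$, except with probability $\sum_k\exp(-\Omega(y_k/b))=o(1)$. If $A\supseteq J$ is closed and $b|A\setminus J|_b\ge y_k$, then Lemma~\ref{est}(a) gives $S_k\subseteq A$. The claim follows by induction on $k$.
\end{proof}

Lemma~\ref{est}(a) also has the following consequence. Let $L\to\infty$, and let $J$ be a deterministic set of at most $r$ vertices, all with $w_vb\ge2$. If $|A|_b\ge L$, then $\pi_v(A)\ge(1-o(1))\psi_r(L)$ for $v\in J\setminus A$. Hence
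\begin{equation}\label{catch}
\text{whp every closed set $A$ with $|A|_b\ge L$ contains $J$.}
\end{equation}

\begin{lemma}\label{nucleus}
Fix $0<\eps\le1$. Let $L\to\infty$ and $x_0\le x_*/\sqrt L$, and suppose that $g_\beta(x)\ge(1+\eps)x$ for all $x\in[x_0,x_*)$. Then there is $L'\to\infty$ such that whp every closed set $A$ with $|A|_{x_0}\ge L$ satisfies $|A|_{x_*}\ge L'$.
\end{lemma}
\begin{proof}
Take $b$ and $\Lambda$ from Claim~\ref{gap}, applied with $x=x_0$ and $x'=\sqrt L\,x_0$. Put $J=H_b$ and $R=x_*/b$, so that $R\to\infty$. Every set $A$ under consideration has $|A|_b\ge\sqrt L$. By~\eqref{catch} we may assume that it contains $J$, and then $|A\setminus J|_b\ge\sqrt L-r$.

For $v\notin J$ let $\rho_v=\min\{a_v/b,1\}\pi_v(J,b)$. Then $\sum_{v\notin J}\rho_v=g_\beta(b)/b\ge1+\eps$. By Lemma~\ref{est}(b) we have $\rho_v\le2w_vb\le4/\Lambda$, and
\begin{equation}\label{linear}
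\min\{a_v,b\}\,\pi_v(J,x)\ge e^{-2w_vx}\rho_vx\qquad\text{for }x\ge b.
\end{equation}
Let $K=R^{1/(r+2)}$, and define
\[
V_1=\{v\notin J:w_vx_*\le1/K\},\qquad V_2=\{v\notin J:1/K<w_vx_*\le2\}.
\]
Fewer than $r$ vertices lie outside $V_1\cup V_2\cup J$, so $\sum_{v\in V_1\cup V_2}\rho_v\ge1+\eps-o(1)$. Fix $\delta>0$ with $e^{-4\delta}(1+\eps/2)\ge1+\eps/4$.

\textbf{Case I.} Suppose that $\sum_{v\in V_1}\rho_v\ge1+\eps/2$. Summing~\eqref{linear} over $V_1$ shows that Lemma~\ref{growth} applies, with $\eps/4$, up to $y'=\delta Kx_*$. So whp $x_*|A|_{x_*}\ge b|A|_b\ge\delta Kx_*$.

\textbf{Case II.} Otherwise $\sum_{v\in V_2}\rho_v\ge\eps/4$. Since $\rho_v\le4/R$ on $V_2$, we have $|V_2|\ge\eps R/16$. Summing~\eqref{linear} over $V_1\cup V_2$, we may apply Lemma~\ref{growth} up to $y'=\delta x_*$. Then Lemma~\ref{est}(a) gives
\[
\pi_v(A)\ge\tfrac12\psi_r(\delta/(2K))=\Omega(K^{-r})\qquad\text{for }v\in V_2\setminus A .
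\]
So whp $A$ contains $\Omega(RK^{-r})$ vertices of $V_2$. By~\eqref{hubs}, each has $a_v/x_*\ge1/(2K)$. Hence $|A|_{x_*}=\Omega(RK^{-r-1})=\Omega(K)$.
\end{proof}

\section{Outbreak}\label{outbreak}

\begin{proposition}\label{super}
Fix $\eps,\eta>0$, and let $\gamma=\psi_r(\eta/2)/4$. Suppose that $x_0=o(1)$ and that $g_\beta(x)\ge(1+\eps)x$ for all $x\in[x_0,\eta]$. Then for any $L\to\infty$, whp every closed set $A$ with $|A|_{x_0}\ge L$ has at least $\gamma n$ vertices. In particular, if $p\gg x_0$, then whp $|\A_F|\ge\gamma n$.
\end{proposition}
\begin{proof}
We may assume that $\eps\le1$. Let $x_1=\max\{x_0,x_*\}$. If $x_0\ge x_*/\sqrt L$, then $|A|_{x_1}\ge\sqrt L$; otherwise Lemma~\ref{nucleus} applies. So, after replacing $L$ by another function tending to infinity, we may assume that $|A|_{x_1}\ge L$. In particular $|A|_{x_*}\ge L$.

\emph{Step 1: whp $H\subseteq A$.} The heaviest $\min\{r,|H|\}$ vertices of $H$ satisfy $w_vx_*\ge2$, so whp they lie in $A$ by~\eqref{catch}. If $|H|\ge r$, then every $v\in H$ has $\beta w_vw_{n-r+1}/W\ge\beta x_*w_{n-r+1}\ge1$. Each remaining vertex of $H$ is therefore adjacent to the $r$ heaviest vertices with probability $1$, and so lies in $A$.

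\emph{Step 2: there is a deterministic $y\gg x_1$ such that whp $a(A\setminus H)\ge y$.} If $|H|_{x_1}\le L/2$, then $a(A\setminus H)\ge Lx_1/2$. Otherwise $a'(H)\ge(L/2-r)x_1$, and so $x:=\min\{a'(H),\eta\}\gg x_1$. By Lemma~\ref{est}(c),
\[
\sum_{v\notin H}a_v\pi_v(H)\ge e^{-r}g_\beta(x)\ge e^{-r}x .
\]
Vertices outside $H$ have mass less than $x_*$. So whp the set $\{v\notin H:U_v\le\pi_v(H)\}$, which is contained in $A$, has mass at least $e^{-r}x/2$.

\emph{Step 3.} Lemma~\ref{growth} with $J=H$ and $b=x_*$ now shows that whp $a(A\setminus H)\ge\eta$. By Lemma~\ref{est}(a), $\pi_v(A)\ge2\gamma$ for every $v\notin A$. Whp at least $\gamma n$ vertices have $U_v\le2\gamma$, and they all lie in $A$.

For the last statement, note that $x=1/(4W)$ has $H_x=\emptyset$ and $g_\beta(x)\le x\sum_v\beta w_vx\le x/2$. Hence $x_0\ge1/(4W)$, and so $|\A_0|_{x_0}\ge|\A_0|/(4Wx_0)$. If $p\gg x_0$, then $np\to\infty$, and whp $|\A_0|_{x_0}=\Omega(p/x_0)$.
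\end{proof}

\section{Subcritical regime}\label{subcritical}

\begin{proposition}\label{sub}
Fix $0<\eps<1$, and suppose that $g_\beta(x_0)\le(1-\eps)x_0$ for some $x_0=x_0(n)>0$. If $p\ll x_0$, then whp $|\A_F|\le x_0W+o(n)$.
\end{proposition}
\begin{proof}
In each case we find a small closed set containing $\A_0$.

\textbf{Case I: $x_0\gg x_*$.} Let $S$ consist of all $v\notin H$ with $v\in\A_0$ or $U_v\le(1+\eps/2)\pi_v(H,x_0)$. Then $a(S)$ has mean at most $p+(1-\eps/2)x_0$ and variance $o(x_0^2)$. So whp $a(S)\le x_0$, and then $H\cup S$ is closed by Lemma~\ref{est}(a). It has at most $|H|+x_0W$ vertices.

\textbf{Case II: $x_0=O(x_*)$ and $|H_{x_0}|\to\infty$.} Here $x_0\ge x_*$ and $a'(H)\ge(|H|-r)x_*\gg x_0$. Choose $y=o(1)$ with $x_0\ll y\le a'(H)$. By Lemma~\ref{est}(c), $g_\beta(y)\le e^rg_\beta(x_0)=o(y)$. So Case I applies with $y$ in place of $x_0$, and gives $|\A_F|=o(n)$.

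\textbf{Case III: $x_0=O(x_*)$ and $|H_{x_0}|=O(1)$.} By Claim~\ref{gap} there are $\Lambda\to\infty$ and $b$ with $p\ll b\ll\min\{x_0,x_*\}$ such that $w_vb\le2/\Lambda$ for all $v\notin J:=H_b$. Let $\rho_v=\min\{a_v/b,1\}\pi_v(J,b)$. We first show that
\begin{equation}\label{subrho}
\sum_{v\notin J}\rho_v\le1-\eps/2+o(1).
\end{equation}
Since $\rho_v\le\pi_v(J,b)\le4/\Lambda$, the vertices of $H_{x_0}\setminus J$ contribute $o(1)$. For $v\notin H_{x_0}$ we have $w_vx_0=O(1)$ by~\eqref{hubs}, and Lemma~\ref{est}(b) gives
\[
\rho_v\le e^{2w_vx_0}\min\{a_v,b\}\,\pi_v(H_{x_0},x_0)/x_0 .
\]
The vertices with $w_vx_0\le\eps/4$ thus contribute at most $e^{\eps/2}(1-\eps)\le1-\eps/2$. The others have $a_v\ge\eps/(4x_0W)=\Omega(x_0)$. For them $\min\{a_v,b\}=o(\min\{a_v,x_0\})$, so they contribute $o(1)$. This proves~\eqref{subrho}.

By Lemma~\ref{est}(b) and the bound $\pi_v(J,b)\le4/\Lambda$, there are numbers $\kappa_v=(1+o(1))\pi_v(J,b)/b$, uniformly in $v\notin J$, such that
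\begin{equation}\label{rate}
\pi_v(J\cup D)\le1-e^{-\kappa_vy}\qquad\text{whenever }a(D)\le y\le b.
\end{equation}
Let $S(y)$ consist of all $v\notin J$ with $v\in\A_0$ or $U_v\le1-e^{-\kappa_vy}$, and let $X(y)=b|S(y)|_b$. As $y$ increases, a vertex $v$ outside $S(y)$ enters it at rate $\kappa_v$. By~\eqref{subrho}, $X(y)-(1-\eps/4)y$ is therefore a supermartingale.

Let $Y$ be the first $y\ge0$ with $X(y)\le y$, or $b$ if that is smaller. Since $X$ is non-decreasing, $X(Y)\ge Y$. Optional stopping gives $\EE Y\le p+(1-\eps/4)\EE Y$, and so $\PP[Y=b]\le4p/(\eps b)=o(1)$. If $Y<b$, then $X(Y)\le Y<b$. No mass is then truncated in $X(Y)$, so $a(S(Y))\le Y$. By~\eqref{rate} the set $J\cup S(Y)$ is closed, and it has at most $r+bW=o(n)$ vertices.
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{est}(d), $g_\beta$ lies between $g$ and $\beta^rg$. So (A) and (B) hold for $g_\beta$, with $\eps/2$, for all $\beta$ close to $1$. Propositions~\ref{super} and~\ref{sub} then show that $p_c$ is a stable critical function.

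For the converse we need to know that changing $\beta$ has a definite effect. Fix $\beta\ne1$. For $1\le k\le r$, the ratio $\psi_k(\beta u)/\psi_k(u)$ is bounded away from $1$ on $0<u\le2$. For $x<x_*$ we have $|H_x|<r$, and $w_vx<2$ outside $H_x$. By Lemma~\ref{est}(d), there is thus a constant $c>0$ such that
\begin{equation}\label{scale}
\begin{array}{lll}
\beta<1:& g_\beta(x)\le(1-c)g(x)\ \text{ if }x<x_*,& g_\beta(x/\beta)\le g(x)\ \text{ if }x\ge x_*;\\[2pt]
\beta>1:& g_\beta(x)\ge(1+c)g(x)\ \text{ if }x<x_*,& g_\beta(x)\ge g(\beta x)\ \text{ if }x\ge x_*.
\end{array}
\end{equation}

Let $p_c$ be a stable critical function. Suppose that (A) fails for every choice of constants. Then along a subsequence there is $x$ with $p_c\ll x=o(1)$ and $g(x)\le(1+o(1))x$. Fix $\beta<1$ close to $1$. By~\eqref{scale}, Proposition~\ref{sub} applies with $x_0=x$ or $x_0=x/\beta$. So whp $|\A_F|=o(n)$ in $CL(\beta\bw)$ at $p=\sqrt{p_cx}\gg p_c$, a contradiction.

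Hence (A) holds. Suppose that (B) fails for every choice of constants. Then along a subsequence there is $x_0\ll p_c$ such that $g(x)\ge(1-o(1))x$ uniformly on $[x_0,\eta]$. Fix $\beta>1$ close to $1$. By~\eqref{scale}, Proposition~\ref{super} applies on $[x_0,\eta/2]$. So whp $|\A_F|=\Theta(n)$ in $CL(\beta\bw)$ at $p=\sqrt{p_cx_0}\ll p_c$, again a contradiction. \qed

\subsection{Proof of Theorem~\ref{threshold}}
From now on $\beta=1$. We first deal with large $x$.

\begin{lemma}\label{large}
There are constants $\eps,\eta,K>0$ such that $g(x)\ge(1+\eps)x$ for every $x\le\eta$ that satisfies $x\ge K/M$ or $|H_x|\ge K$.
\end{lemma}
\begin{proof}
Let $\delta=(C-r+1)/2$, and define $C'$ and $\eps$ by $C'=C-\delta=(1+3\eps)(r-1)$. Let $K\ge r$ be large, and put $D=\{v\notin H_x:a_v>x\}$.

If $x\ge x_*$, then $D$ is empty. If $x<x_*$, then $x\ge K/M$, and $H_x$ consists of the $r-1$ heaviest vertices. Every $v\in D$ then has $w_vM\ge W$ and $w_vx<2$, so $\pi_v(H_x,x)=1-e^{-w_vx}\ge w_vx/3$. If $a(D)\ge\delta M/W$, this gives $g(x)\ge\delta Mx^2/3\ge\delta Kx/3$, which is enough. So we may assume that $a(D)\le\delta M/W$.

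Truncate all weights in $H_x$ at $M$. Let $h$, $h'$ and $P(t)$ be the resulting values of $a(H_x)$, $a'(H_x)$ and $\pi(t;H_x,x)$. Then $h\le h'+(r-1)M/W$. If $M\ge\sqrt{2W}$, then $H_x$ contains the $r-1$ heaviest vertices, and equality holds. With $s=\min\{\vartheta M,W/M\}$ we obtain, both for $M\ge\sqrt{2W}$ and for $M<\sqrt{2W}$,
\begin{equation}\label{hh}
h-\frac{r-1}s\ge h'-\frac{2(r-1)}{\vartheta M}.
\end{equation}
For $C_1\le t\le s$, condition~\eqref{tail} and the bound $M/W\le1/s$ give
\[
a\big(V_{\ge t}\setminus(H_x\cup D)\big)\ge\frac Ct-\frac{\delta M}W-h\ge C'\Big(\frac1t-\frac1s\Big)-h'.
\]
Integrating by parts, we deduce that
\begin{align*}
g(x)\ge\sum_{v\notin H_x\cup D}a_vP(w_v)&\ge C'\int_{C_1}^s\Big(\frac1t-\frac1s\Big)dP(t)-h'\\
&\ge C'\int_{C_1}^sP(t)\frac{dt}{t^2}-\frac{C'P(C_1)}{C_1}-h'.
\end{align*}
Any $r$ successes include one that does not come from the $r-1$ heaviest hubs. Hence $P(t)\le t^r(h+x)^{r-1}(h'+x)$. We use this for $t\le C_1$, together with Lemma~\ref{est}(e) and~\eqref{hh}, to get
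\begin{equation}\label{final}
g(x)\ge x+3\eps(h'+x)-\frac{2C'}{\vartheta M}-O\big((h+x)^{r-1}\big)(h'+x).
\end{equation}

If $|H_x|\ge K$, then $w_{n-r+1}\ge\sqrt{2W}$, and all truncated masses in $H$ are at least $1/M$. So in either case of the lemma, $h'+x\ge(K-r)/M$. For large $K$, the third term of~\eqref{final} is thus at most $\eps(h'+x)$ in absolute value. So is the last term, provided $h$ and $x$ are at most some constant $\eta_0>0$. This proves the lemma if $h\le\eta_0$.

Finally, suppose that $h>\eta_0$. As $M/W\to0$, we have $|H_x|\to\infty$, and so $x\ge x_*$. Lemma~\ref{est}(a) gives $\pi_v(H)\ge\psi_r(\eta_0)/2$ for all $v\notin H$. Hence $g(x)\ge(n-|H|)\psi_r(\eta_0)/(2W)$, which exceeds $(1+\eps)\eta$ if $\eta$ is small.
\end{proof}

Let $T$ be the set of the $r-2$ heaviest vertices. For $x<1/M$ we have $H_x\subseteq T$. This is clear if $x<x_*$. If $x_*\le x<1/M$, then $x_*=\sqrt{2/W}$, so $M<\sqrt{2W}$ and $H=V_{\ge\sqrt{2W}}\subseteq T$. For $x<1/M$ put
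\[
f(x)=\sum_{v\notin T}\min\{a_v/x,1\}\,\pi_v(H_x,x).
\]
Let $p_c$ be the infimum of all $x<1/M$ with $f(x)\ge1$, or $1/M$ if there is none. It is positive since $f(x)\le Wx$. For $x<1/M$, $y\ge x$ and $v\notin T\cup H_y$, Lemma~\ref{est}(b) with $j=2$ gives
\begin{equation}\label{mono}
\min\{a_v/y,1\}\,\pi_v(H_y,y)\ge e^{-My}\,\frac yx\,\min\{a_v/x,1\}\,\pi_v(H_x,x).
\end{equation}

\emph{Condition \textup{(A)}.} Let $K_1$ be a large constant and $y\in[K_1p_c,\eta]$. By Lemma~\ref{large} we may assume that $y<K/M$ and $|H_y|<K$. Then $p_c<1/M$, so there is $x\le2p_c$ with $x<1/M$ and $f(x)\ge1$. Each term of $f(x)$ is at most $Mx\le2K/K_1$. Summing~\eqref{mono} gives
\[
g(y)/y\ge e^{-K}(K_1/2)(1-2K^2/K_1)\ge1+\eps .
\]

\emph{Condition \textup{(B)}.} Let $\sigma=1/(8r)$. Among the $r-1$ numbers $\sigma^{2i+1}p_c/2$, $0\le i\le r-2$, there is one, $x$, such that no $v\in T$ has $w_vx\in(\sigma,1/\sigma)$. By~\eqref{mono}, $f(x)\le e\sigma f(p_c/2)\le e\sigma$. Let $v\in T\setminus H_x$. If $w_vx\le\sigma$, then $\pi_v(H_x,x)\le\sigma$. If $w_vx\ge1/\sigma$, then $v\notin H_x$ forces $x\ge x_*$ and $w_v^2<2W$, so $a_v/x\le2\sigma$. Hence $g(x)/x\le e\sigma+2r\sigma\le1/2$.

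By Theorem~\ref{main}, $p_c$ is a stable critical function.

Now let $w_n=O(M)$, and let $\hat f(x)=\sum_v\min\{a_v/x,1\}(w_vx)^r$. This function is continuous and $\hat f(x)/x$ is non-decreasing, so $\hp$ is well defined. By~\eqref{tail} at $s=\vartheta M$ we have $\hat f(1/M)\ge\vartheta^r$. So both $\hp$ and $p_c$ are $O(1/w_n)$. For $x<1/w_n$ we have $H_x=\emptyset$, and therefore
\[
f(x)\le\hat f(x)\le e\,r!\,f(x)+r .
\]
The first inequality gives $p_c\ge\min\{\hp,1/w_n\}$. The second gives $p_c\le(e\,r!+r)\hp$, unless the right-hand side is at least $1/w_n$. Hence $p_c=\Theta(\hp)$. \qed

\subsection{Proof of Theorem~\ref{nothreshold}}
The hypothesis implies that $Z$ is tight. Hence $w_n=o(n)$, and $a(H)=\PP[Z\ge x_*W]\to0$. For fixed $x>0$ it follows that
\[
g(x)\le\EE\psi_r(Zx)+\EE\min\{1,Za(H)\}=\int_0^\infty\PP[Z\ge s]\,x\psi_r'(sx)\,ds+o(1).
\]
Note that $\int_0^\infty s^{-1}x\psi_r'(sx)\,ds=x/(r-1)$. We apply Fatou's lemma. If $c<r-1$, then $\limsup g(x)\le cx/(r-1)+\psi_r(c_1x)$, which is less than $x$ for small $x$. If $c=c_1=r-1$, then $\limsup\PP[Z\ge s]\le\min\{1,(r-1)/s\}$ for all $s$, and again $\limsup g(x)<x$. By Proposition~\ref{sub}, whp $|\A_F|\le xW+o(n)$ for every small fixed $x$. \qed

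\subsection{Proof of Theorem~\ref{example}}
Let $\ell=\log n$ and $t\in[1,4]$. We use four classes of vertices:
\begin{enumerate}
\item $r-2$ vertices of weight $n/\sqrt\ell$;
\item $\lceil\sqrt n/(4\ell^2)\rceil$ vertices of weight $4t\sqrt n$;
\item $\lfloor n/\ell\rfloor$ vertices of weight $\ell$;
\item all remaining vertices, with weight $1$.
\end{enumerate}
Then $W=(2+o(1))n$, and the tail bound for $r\ge3$ follows from the third class for $s\le\ell$ and from the first for $s>\ell$. The set $H$ consists of the first two classes and is a clique. The second class has mass $(t/2+o(1))\ell^{-2}$, and every vertex of the third class is adjacent to the whole first class. By Lemma~\ref{est}(a), for $x\ge x_*$,
\[
g(x)=\Big(\frac12+o(1)\Big)\psi_2\Big(\ell x+\frac t{2\ell}\Big)+O\big((x+\ell^{-2})^2\big),
\]
where the last term is the non-negative contribution of the fourth class. So there is a constant $\eta>0$ such that the following hold.
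\begin{itemize}
\item If $t=1$, then $g(\ell^{-2})=(9/16+o(1))\ell^{-2}$.
\item If $t=4$, then $g(x)\ge3x/2$ on $[x_*,\eta]$, because $(\ell x+2/\ell)^2\ge8x$.
\item For every $t$, we have $g(x)\ge3x/2$ on $[\ell^{-3/2},\eta]$.
\end{itemize}
By the last item and Proposition~\ref{super}, for any $t=t(n)$ whp $|\A_F|\ge\gamma n$ at $p=1/\ell$. Let $F_p(t)=\PP[|\A_F|\ge\gamma n]$, with $\gamma$ as in that proposition.

Let $n^{-0.7}\le p\le n^{-0.6}$. Whp at least $n^{0.3}/2$ vertices of weight $1$ are initially infected, and they infect the first class. Each vertex of the second class has two neighbours among them with probability $\Omega(n^{-0.4})$, independently. So whp at least $r$ vertices of the second class become infected, and then $H\subseteq\A_F$.

The smallest closed set containing $H$ depends only on the variables $U_v'=\max\{U_v,\pi_v(H)\}$, $v\notin H$. Infecting $v$ initially has the same effect as setting $U'_v=\pi_v(H)$. Doing this with probability $p$ changes the law of $U_v'$ by at most $p^2/\pi_v(H)=O(p^2\ell^{2r})$ in $\chi^2$-divergence. Since $np^2\ell^{2r}\to0$, the joint law changes by $o(1)$ in total variation. Hence $F_{n^{-0.6}}(t)=F_{n^{-0.7}}(t)+o(1)$, uniformly in $t$.

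By Proposition~\ref{sub}, $F_{n^{-0.7}}(1)\to0$. By Proposition~\ref{super} with $x_0=x_*$ and $L=|H|$, we have $F_{n^{-0.7}}(4)\to1$. As $F_p$ is continuous in $t$, we can choose $t=t(n)$ with $F_{n^{-0.7}}(t)=1/2$.

Suppose that this sequence has a critical function $p_c$. Then $p_c\le n^{-0.65}$ for large $n$, so whp $|\A_F|=\Theta(n)$ at $p=n^{-0.6}$. Proposition~\ref{super} with $x_0=\ell^{-3/2}$ improves this to $|\A_F|\ge\gamma n$. This contradicts $F_{n^{-0.6}}(t)\to1/2$. \qed

\section{The critical window}\label{secwindow}
Throughout this section we assume the hypotheses of Theorem~\ref{window}, and $p=\Theta(\hp)$. Recall that $z_n=O(1)$, and note that $w_va_u=z_vc_u$. From $1\le\sum_vz_v^r\le(\hp W)^r(w_n/W)^{r-1}$ we get $\hp W\to\infty$. As $Z$ is tight, the vertices with $c_v>\delta$ have mass $o(1)$ for each fixed $\delta>0$, and so there are $o(1/\hp)$ of them. By the first and second moment methods, whp
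\begin{equation}\label{seeds}
\max_{v\in\A_0}c_v=o(1)\qquad\text{and}\qquad a(\A_0)=(1+o(1))p .
\end{equation}
We condition on such a set $\A_0$ whenever this is convenient.

Let $\mathcal G_L$ be the event that every closed set $A$ with $|A|_{\hp}\ge L$ has at least $\gamma n$ vertices. By (A) and Proposition~\ref{super},
\begin{equation}\label{GL}
\lim_{L\to\infty}\liminf_{n\to\infty}\PP[\mathcal G_L]=1 .
\end{equation}

\subsection{Proof of Theorem~\ref{window}(i)}
By (A) and (B), $p^*=\Theta(\hp)$, and only $x=\Theta(\hp)$ matter in its definition. Choose $\delta_n\to0$ so slowly that $\sum_{v:\,c_v>\delta_n}z_v^r\to0$.

Let $x=\Theta(\hp)$. Then $H_x=\emptyset$. Indeed, if $w_n<\sqrt W$, then $H=\emptyset$. Otherwise $z_nc_n\ge1$, so $c_n=\Omega(1)$; hence $z_n\to0$ and $x<1/w_n$. It follows that $g(x)=O(\hp)$, and that the vertices with $c_v>\delta_n$ contribute $o(\hp)$ to it.

For a constant $\lambda>0$ let $S^\lambda(x)=\A_0\cup\{v:U_v\le\lambda\psi_r(w_vx)\}$. By~\eqref{seeds} and the choice of $\delta_n$, whp all vertices of this set have mass $o(\hp)$. By Chebyshev's inequality, whp its mass is at most $p+\lambda g(x)+o(\hp)$, with equality if $\lambda\le1$.

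Let $p=(1-\eps)p^*$, and choose $x$ with $x-g(x)\ge(1-\eps/2)p^*$. For $\lambda>1$ close to $1$, whp $a(S^\lambda(x))\le x$. Then $S^\lambda(x)$ is closed by Lemma~\ref{est}(a), and so $|\A_F|\le xW=o(n)$.

Let $p=(1+\eps)p^*$ and $y_k=(1+k\eps/2)p^*$, and fix $k_0$. For $\lambda<1$ close to $1$, whp $a(\A_0)\ge y_0$ and $a(S^\lambda(y_k))\ge y_{k+1}$ for all $k\le k_0$. By Lemma~\ref{est}(a) and induction, all these sets lie in $\A_F$. So whp $|\A_F|_{\hp}\ge y_{k_0}/\hp=\Omega(k_0)$. As $k_0$ is arbitrary, \eqref{GL} gives an outbreak whp. Other values of $p$ follow by monotonicity. \qed

\subsection{Proof of Theorem~\ref{window}(ii)}
The statement for small $\theta$ holds because $\hp$ is a critical function. For the other statement, fix $L$ with $\PP[\mathcal G_L]\ge1/2$ for large $n$. The events $\mathcal G_L$ and $\{|\A_F|_{\hp}\ge L\}$ are both preserved by decreasing the $U_v$ and enlarging $\A_0$. By Harris's inequality, it suffices to show that the second has probability $\Omega(1)$. Since $\mu\ne\delta_0$, there is a constant $0<\delta<1$ with $\sum_{v:\,c_v\ge\delta}z_v^r\ge\delta$. By~\eqref{seeds}, $\pi_v(\A_0)=\Omega(z_v^r)$ for $v\notin\A_0$.

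\textbf{Case I: $z_n\to0$.} The number of infected vertices with $c_v\ge\delta$ dominates a sum of independent indicators with means $o(1)$ and total mean $\Omega(1)$. It is therefore at least $L/\delta$ with probability $\Omega(1)$.

\textbf{Case II: $z_n=\Theta(1)$.} Now $M\hp=\Theta(1)$, and $c_n\ge\delta$ gives $M^2=\Omega(W)$. With probability $\Omega(1)$, the set $T^+$ of the $r-1$ heaviest vertices is infected by $\A_0$. Fix a small $\sigma>0$, put $m_v=w_v/M$, and let $Q=V_{\ge\sigma W/M}\setminus T^+$. By~\eqref{tail}, $\sum_{v\in Q}m_v\ge C/\sigma-r+1$. For $v\in Q\setminus\A_0$ we have
\[
\pi_v(T^+\cup\A_0)\ge c\,\sigma^{r-1}m_v,\qquad \min\{c_v,1\}\ge c\max\{\sigma,m_v\},
\]
where $c>0$ does not depend on $\sigma$; the second bound holds on all of $Q$.

Greedily choose at most $\lceil\sigma^{-2}\rceil$ disjoint blocks in $Q$ on which the $m_v$ sum to at least $1/(2\sigma)$ in total. Each block is to be either a single vertex with $m_v\ge\sigma$, or a set on which the $m_v$ have sum in $[\sigma,2\sigma]$. With probability $\Omega(1)$, every block contains an infected vertex. Such a vertex contributes to $|\A_F|_{\hp}$ at least $c/2$ times the sum over its block. So $|\A_F|_{\hp}\ge c/(4\sigma)$, which exceeds $L$ if $\sigma$ is small. \qed

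\subsection{Proof of Theorem~\ref{window}(iii)}
Let $e(S)$ be the $r$-th elementary symmetric polynomial in $(c_v)_{v\in S}$, and let $S(s)=\A_0\cup\{v:U_v\le sz_v^r\}$. Suppose that $\delta\in(0,1)$ is not an atom of $\mu$. Since $z_n\to0$, the points $(U_v/z_v^r,c_v)$ with $c_v>\delta$ converge in distribution to the points $(s_i,\xi_i)$ with $\xi_i>\delta$. The sum of the $c_v\le\delta$ over $S(s)$ has mean $\theta+s\mu([0,\delta])+o(1)$ and variance $O(\delta)$. Letting $\delta\to0$, we see that the finite-dimensional distributions of $e(S(\cdot))$ converge to those of $E_\theta(\cdot)$, with values in $[0,\infty]$. Note also that
\begin{equation}\label{strict}
E_{\theta'}(s)\ge E_{\theta''}(s)+(\theta'-\theta'')^r/r!\qquad\text{for }\theta'>\theta''.
\end{equation}

A union bound gives $\pi_v(S)\le z_v^re(S)$. So if $e(S(s))\le s$, then $S(s)$ is closed. Moreover, $\EE|S(s)|\le np+sz_n^{r-1}\hp W=o(n)$. On the event $\Xi>\theta$, \eqref{strict} and right-continuity give a rational $s$ with $E_\theta(s)<s$. Hence $|\A_F|=o(n)$ with probability at least $\PP[\Xi>\theta]-o(1)$.

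For the other direction, fix $s>0$. We claim that if $S\supseteq\A_0$ and $e(S)\ge s$, then
\begin{equation}\label{lower}
\pi_v(S)\ge(1-o(1))\,sz_v^r\qquad\text{for all }v\notin S.
\end{equation}
To see this, lower the masses in $S\setminus\A_0$ until $e(S)=\max\{s,e(\A_0)\}$. By~\eqref{seeds},
\[
e(S)\ge\Big(\frac{\theta^{r-1}}{(r-1)!}-o(1)\Big)\sum_{u\in S\setminus\A_0}c_u,
\]
so the $c_u$ now have bounded sum. Then $\pi_v(S)\ge z_v^re(S)\prod_{u\in S}(1-z_vc_u)$ gives~\eqref{lower}.

On the event $\Xi<\theta$, \eqref{strict} shows that $\inf_s(E_\theta(s)-s)>0$. So, given $\eps>0$, there is $\Delta>0$ such that the following holds for each fixed $k_0$ and large $n$. With probability at least $\PP[\Xi<\theta]-\eps$, we have $e(S(k\Delta))>(k+2)\Delta$ for all $k<k_0$. By~\eqref{lower} and induction, $S(k_0\Delta)\subseteq\A_F$ on this event. By~\eqref{phat}, the set $\{v:U_v\le k_0\Delta z_v^r\}$ has size at scale $\hp$ with mean $k_0\Delta$ and variance at most $k_0\Delta$. Letting $k_0\to\infty$ and using~\eqref{GL}, we find that an outbreak has probability at least $\PP[\Xi<\theta]-\eps-o(1)$. \qed

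\section{Concluding remarks}
We have characterised the weight sequences that have a stable critical function, and located that function. Among the conditions on the tail considered in~\cite{FKKM}, the borderline is $(r-1)/s$.

Two questions remain open. First, Theorem~\ref{main} does not decide whether a critical function that is \emph{not} stable exists. In this case $g$ stays within a factor $1+o(1)$ of the diagonal at the relevant points, and Theorem~\ref{example} shows that random fluctuations can then determine the outcome. A criterion covering such sequences would have to take these fluctuations into account.

Second, suppose that $\mu\ne\delta_0$ and $w_n\hp$ is bounded away from $0$, as happens when a few vertices of weight $\Omega(\sqrt W)$ start the outbreak. Theorem~\ref{window} shows that the transition is then not sharp, but we have not identified the limiting probability of an outbreak.

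\end{document}
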